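\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\Par}{\mathrm{Parity}}

\title{A Short Top-Down Proof of the Tight Lower Bound for Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korten \cite{Kor26} recently gave a top-down proof that depth $d$ De Morgan
circuits for Parity have size at least $2^{\epsilon_d n^{1/(d-1)}}$. We give a
much shorter top-down proof of the same theorem. Our adversary maintains one
inequality, which says that deleting few strings from the cube destroys few
limit points. Greedy pruning moves this invariant from one side of a rectangle
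to the other. The only fact about dense sets that we need is a weighted
Sauer--Shelah lemma, proved here in a few lines. In particular we do without the
light patterns lemma and the harmonic mean transform, on which the earlier proof
rests. The argument gives $\epsilon_d=1/(9d)$.
\end{abstract}

\begin{quote}
\small\textbf{AI Usage:} This paper, including its proofs, was written by an AI
model. Subsection~\ref{sub:roadmap} says which ideas come from earlier work.
\end{quote}

\section{Introduction}

Karchmer and Wigderson \cite{KW90} turned questions about circuit depth into
questions about communication. One can then try to prove a lower bound by
starting at the output gate and walking down to a mistake. For monotone circuits
this approach has been very productive \cite{KW90,RM99}. The classical proofs that
Parity is not in $\mathbf{AC}^0$ go in the other direction: they start at the
inputs, and either simplify gates \cite{FSS84,Ajt83,Has86} or approximate them
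\cite{Raz87,Smo87}.

H{\aa}stad, Jukna and Pudl\'ak \cite{HJP95} asked for a top-down proof and
found one for depth 3; see also \cite{PPZ99,MW19}. G\"o\"os, Riazanov, Sofronova
and Sokolov \cite{GRSS24} reached depth 4. Karde\c{s} and Rossman \cite{KR26}
cast the polynomial method in top-down form for every depth, without an explicit
adversary. Korten \cite{Kor26} then gave explicit adversaries for every depth.
His first argument is elementary and yields the bound $\exp(n^{3^{-d}})$. To
reach the tight exponent $1/(d-1)$ he strengthens the notion of a limit point,
reduces the problem to a ``light patterns lemma'' about random projections, and
proves that lemma through an inequality for a new ``harmonic mean transform.''

We show that none of these additions is needed. The original notion of a limit
point already gives the tight exponent, provided the adversary asks that limits
survive the deletion of a small set of strings. Our proof is self-contained, and
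it is shorter than the proof of the weakest bound in \cite{Kor26}.

\subsection{KW Games and Adversaries}

In the game $\KW(f)$, Alice holds $x\in f^{-1}(0)$, Bob holds $y\in f^{-1}(1)$,
and they must agree on a coordinate $i$ with $x_i\ne y_i$. A deterministic
protocol has $d$ rounds and cost $m$ if it consists of at most $d$ messages,
each taking at most $2^m$ values. The transcript so far decides who speaks next.
We do not require $m$ to be an integer.

A De Morgan circuit for $f$ of depth $d$ and fan-in at most $2^m$ gives such a
protocol \cite{KW90}. The players descend from the output through gates that are
$0$ on $x$ and $1$ on $y$ until they reach a literal. Alice names the child at
an AND gate, and Bob names it at an OR gate.

The inputs consistent with a partial transcript form a rectangle $X\times Y$, and
the next message partitions the speaker's side into at most $2^m$ parts. An
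\emph{adversary} picks one part in each round, and may also discard inputs
whenever it likes. It defeats the protocol if, after $d$ rounds, its rectangle
contains for every coordinate $i$ a pair $(x,y)$ with $x_i=y_i$.

\subsection{In What Sense Is the Proof Top-Down?}

Every lower bound implies that some adversary exists. Following \cite{Kor26}, we
call a proof top-down if it states a combinatorial invariant of the current
rectangle and derives the adversary's next move from that invariant. In each
round our adversary prunes the speaker's side, using only the current rectangle
and two numerical parameters, and then follows the most popular message. Neither
the invariant nor its analysis refers to circuits or to later rounds of the
protocol. We make no claim that the moves can be computed efficiently.

\subsection{Notation}

Logarithms are binary. The density of $A\subseteq\B^n$ is $\mu(A)=|A|/2^n$, and
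$x\sim A$ denotes a uniform element of $A$. We write $P\subseteq_p I$ when $P$
contains each element of $I$ independently with probability $p$. For
$x\in\B^n$ and $P\subseteq[n]$, the subcube $[x]_P$ consists of the strings that
agree with $x$ outside $P$. A set of strings \emph{shatters} a set $R$ of
coordinates if its projection to $R$ is all of $\B^R$.

\subsection{Roadmap and Attribution}\label{sub:roadmap}

Subsection~\ref{sub:adversary} defines the invariant and deduces the theorem from
a mirror set lemma. Subsection~\ref{sub:mirror} proves that lemma.

The plan of alternating a mirror step with the choice of a largest part is taken
from \cite{Kor26}. So is the notion of a $p$-limit, which descends from
\cite{Sip84,HJP95,GRSS24}. Lemmas~\ref{lem:shatter} and~\ref{lem:point} are
versions of the shattering lemma and of the existence part of the first mirror
set lemma in \cite{Kor26}, which in turn build on \cite{GRSS24}. We prove both in
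full, with some shortcuts.

What is new is the invariant (Definition~\ref{def:robust}) and the pruning
argument that restores it (Lemma~\ref{lem:mirror}). The harmonic sum in that
argument is the one from the analysis of greedy set cover \cite{Joh74,Lov75}. A
covering step also appears in \cite{KR26}, where it assembles approximating
polynomials and formulas. Setting aside a small exceptional set of inputs is
familiar from the approximation method \cite{Raz87}.

\section{The Tight Lower Bound}

\subsection{The Adversary}\label{sub:adversary}

We prove the following form of \cite[Theorem~3]{Kor26}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $n\ge4$ and $m\ge0$. If
\[
  m<\frac{n^{1/(d-1)}}{8d}-\log(2n),
\]
then $\KW(\Par_n)$ has no $d$-round protocol of cost $m$. In particular, put
$\epsilon_d=1/(9d)$ and let $n$ be sufficiently large in terms of $d$. Then there
is no $d$-round protocol of cost at most $\epsilon_dn^{1/(d-1)}$, and every depth
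$d$ circuit for $\Par_n$ has more than $2^{\epsilon_dn^{1/(d-1)}}$ wires.
\end{theorem}

The adversary will keep the points on one side of its rectangle close to the
other side, in the following sense.

\begin{definition}[Limits]
A string $x$ is a \emph{$p$-limit} of $Y\subseteq\B^n$ if
\[
  \Pr_{P\subseteq_p[n]}\bigl[\,[x]_P\cap Y\ne\emptyset\,\bigr]\ge\tfrac12 .
\]
A set $E\subseteq\B^n$ \emph{$p$-detaches} $x$ from $Y$ if $x\in E$ or $x$ is not
a $p$-limit of $Y\setminus E$.
\end{definition}

A $p$-limit of $Y$ remains a limit when we increase $p$ or enlarge $Y$. Hence if
$E$ $p$-detaches $x$ from $Y$, then so does every superset of $E$. Our invariant
says that small sets detach few points.

\begin{definition}[Robust Rectangles]\label{def:robust}
A rectangle $X\times Y$, with $X,Y\subseteq\B^n$ nonempty and disjoint, is
\emph{$(p,k)$-robust on the left} if for every $E\subseteq\B^n$,
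\begin{equation}\label{eq:robust}
  \Pr_{x\sim X}\bigl[\,E\text{ $p$-detaches $x$ from }Y\,\bigr]\le 2^k\mu(E).
\end{equation}
It is \emph{$(p,k)$-robust on the right} if the same holds with $X$ and $Y$
exchanged.
\end{definition}

Robustness is preserved when $p$ or $k$ increases. If $X\times Y$ is
$(p,k)$-robust on the left, then three facts can be read off from
\eqref{eq:robust}.
\begin{enumerate}
\item[(a)] Every $x\in X$ is a $p$-limit of $Y$. (Take $E=\emptyset$.)
\item[(b)] $\mu(X)\ge2^{-k}$. (Take $E=X$.)
\item[(c)] If $X'\subseteq X$ and $|X'|\ge2^{-m}|X|$, then $X'\times Y$ is
$(p,k+m)$-robust on the left. (Conditioning on $x\in X'$ multiplies a
probability by at most $2^m$.)
\end{enumerate}
By (c), the adversary can answer any message that splits the robust side. When
the other player speaks, it first switches sides using the next lemma. By
symmetry, the lemma also holds with left and right exchanged.

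\begin{lemma}[Mirror Set Lemma]\label{lem:mirror}
Let $X\times Y$ be $(p,k)$-robust on the left, where $p>0$, $k\ge0$ and
$q:=4(k+1)p<1$. Then for some $Y'\subseteq Y$, the rectangle $X\times Y'$ is
$(q,\,k+\log(2n))$-robust on the right.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M=m+\log(2n)$, and for $1\le i\le d$ let
\[
  k_i=iM-1,\qquad p_i=\frac2n\,(i-1)!\,(4M)^{i-1}.
\]
Then $k_{i+1}=k_i+\log(2n)+m$ and $p_{i+1}=4(k_i+1)p_i$. The hypothesis says that
$(8dM)^{d-1}<n$, and $(d-1)!\le(d/2)^{d-1}$ by the AM--GM inequality. So
\[
  p_1\le\dots\le p_d\le\frac2n(2dM)^{d-1}<\frac{2}{4^{d-1}}\le\frac12 .
\]
Pad the protocol with empty messages so that it always runs for $d$ rounds. The
adversary ensures that after round $i$ its rectangle is $(p_i,k_i)$-robust on at
least one side.

\emph{The first round.} Let $X_0$ and $Y_0$ be the strings of even and odd
weight, and fix $E\subseteq\B^n$. Suppose that $x\in X_0\setminus E$ has at most
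$n/2$ of its $n$ Hamming neighbors in $E$. Then there are at least $n/2$
coordinates whose flip takes $x$ into $Y_0\setminus E$. A set
$P\subseteq_{2/n}[n]$ misses all of them with probability at most
$(1-2/n)^{n/2}<1/2$, so $E$ does not $(2/n)$-detach $x$ from $Y_0$. By counting
edges, at most $2|E\cap Y_0|$ points of $X_0$ have more than $n/2$ neighbors in
$E$. So $E$ detaches at most $|E\cap X_0|+2|E\cap Y_0|\le2|E|$ points of $X_0$,
which is a fraction of at most $4\mu(E)$.

Thus $X_0\times Y_0$ is $(2/n,2)$-robust on the left, and likewise on the right.
Whoever speaks first, the adversary takes the largest part. By (c) the result is
$(p_1,m+2)$-robust on the speaker's side, and $m+2\le m+\log n=k_1$.

\emph{Later rounds.} Let $X\times Y$ be the rectangle after round $i$, where
$1\le i<d$. By symmetry, suppose that Bob speaks next. If the rectangle is
$(p_i,k_i)$-robust on the right, put $Y'=Y$. Otherwise it is $(p_i,k_i)$-robust
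on the left, and we take $Y'$ from Lemma~\ref{lem:mirror}. In both cases
$X\times Y'$ is $(p_{i+1},\,k_i+\log(2n))$-robust on the right. The adversary
keeps the largest part of $Y'$ under Bob's partition. By (c), the new rectangle is
$(p_{i+1},k_{i+1})$-robust on the right.

\emph{The end.} Suppose that the final rectangle $X\times Y$ is robust on the
left, the other case being symmetric. Fix any $x\in X$ and any coordinate $j$,
and sample $P\subseteq_{p_d}[n]$. By (a), $[x]_P$ meets $Y$ with probability at
least $1/2$, whereas $j\in P$ with probability $p_d<1/2$. So $[x]_P$ meets $Y$ for
some $P$ that omits $j$, which gives $y\in Y$ with $y_j=x_j$. Hence no output is
valid on the whole rectangle.

The last sentence of the theorem follows because $\log(2n)=o(n^{1/(d-1)})$ for
fixed $d$, and because a circuit with at most $2^m$ wires has fan-in at most
$2^m$.
\end{proof}

The first adversary of \cite{Kor26} maintains, in effect, just the consequences
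(a) and (b). Its mirror step adds $\Theta(pn)$ to $k$, and Korten shows by an
example that (a) and (b) alone cannot keep the other side dense. Robustness
excludes such examples, since taking $E=Y$ in \eqref{eq:robust} gives
$\mu(Y)\ge2^{-k}$. Our mirror step adds only $\log(2n)$ to $k$, whereas the later
adversaries of \cite{Kor26} multiply $k$ by a constant. This is why our
$\epsilon_d$ is of order $1/d$ rather than exponentially small in $d$. We do not
recover the absolute constant that the switching lemma gives for circuit size
\cite{Has86}.

\subsection{Proof of the Mirror Set Lemma}\label{sub:mirror}

We first show that a dense set shatters a sparse random set of coordinates. The
proof is the usual induction for the Sauer--Shelah lemma \cite{Sau72,She72}, with
weights. The case $r=1/2$ is Pajor's lemma \cite{Paj85}.

\begin{lemma}[Shattering Lemma]\label{lem:shatter}
Let $0<r\le1/2$ and $\alpha=\log\frac1{1-r}\in(0,1]$. For every $n\ge0$ and
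$A\subseteq\B^n$,
\[
  \Pr_{R\subseteq_r[n]}[A\text{ shatters }R]\ge\mu(A)^\alpha .
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The cases $n=0$ and $A=\emptyset$ are trivial. Otherwise
let $A_b=\{z\in\B^{n-1}:(z,b)\in A\}$, and put $U=A_0\cup A_1$ and
$V=A_0\cap A_1$. Since $|U|+|V|=|A|$, the densities of $U$ and $V$ in $\B^{n-1}$
are $(1+t)\mu(A)$ and $(1-t)\mu(A)$ for some $t\in[0,1]$. If $U$ shatters
$R'\subseteq[n-1]$, then $A$ shatters $R'$. If $V$ shatters $R'$, then $A$
shatters $R'\cup\{n\}$. Conditioning on whether $n\in R$, we get
\[
  \Pr[A\text{ shatters }R]\ge
  \mu(A)^\alpha\bigl((1-r)(1+t)^\alpha+r(1-t)^\alpha\bigr).
\]
The last factor is concave in $t$ and equals $1$ at both $t=0$ and $t=1$. So it
is at least $1$ on $[0,1]$.
\end{proof}

Next we find a single limit point on the opposite side. The reduction to
shattering is Korten's; convexity takes the place of his entropy estimate.

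\begin{lemma}[Mirror Point Lemma]\label{lem:point}
Let $p>0$, $k\ge1$ and $q:=4kp<1$. Suppose that $A,B\subseteq\B^n$, that
$\mu(A)\ge2^{-k}$, and that every point of $A$ is a $p$-limit of $B$. Then some
point of $B$ is a $q$-limit of $A$.
\end{lemma}

\begin{proof}
Sample $x\sim A$, $P\subseteq_p[n]$ and $Q\subseteq_q[n]$ independently. Call the
triple \emph{good} if $[y]_Q$ meets $A$ for every $y\in[x]_P$. We claim that it
is good with probability at least $3/4$.

Put $S=P\cup Q$ and $R=S\setminus Q$. If $A\cap[x]_S$ shatters $R$, then the
triple is good. Indeed, each $y\in[x]_P$ then agrees on $R$ with some
$x'\in A\cap[x]_S$. It also agrees with $x'$ outside $S$, so $x'\in[y]_Q$.

Now condition on $S$. Then $x$ and $R$ are independent, and $R\subseteq_rS$ with
\[
  0<r=\frac{p(1-q)}{p+q-pq}\le\frac pq=\frac1{4k}.
\]
Let $C$ be uniform among the subcubes whose set of free coordinates is $S$, and
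let $\mu_C=|A\cap C|/|C|$, so that $\mathbb E\,\mu_C=\mu(A)$. The subcube $[x]_S$
has the distribution of $C$ reweighted by $\mu_C/\mu(A)$. Apply
Lemma~\ref{lem:shatter} inside each subcube, followed by the inequalities of
Jensen and Bernoulli. With $\alpha=\log\frac1{1-r}$, this gives
\[
  \Pr[\text{good}\mid S]\ \ge\
  \frac{\mathbb E\,\mu_C^{1+\alpha}}{\mu(A)}\ \ge\ \mu(A)^\alpha\ \ge\
  (1-r)^k\ \ge\ 1-kr\ \ge\ \frac34 ,
\]
which proves the claim.

By hypothesis, $[x]_P$ meets $B$ with probability at least $1/2$. Conditioned on
this event, the triple is good with probability at least $1/2$. So we can fix $x$
and $P$ such that $[x]_P$ meets $B$ and the triple is good with probability at
least $1/2$ over $Q$. Any $y\in[x]_P\cap B$ is then a $q$-limit of $A$.
\end{proof}

It remains to get from one limit point to a robust set of them.

\begin{lemma*}[Mirror Set Lemma (Lemma~\ref{lem:mirror}), Restated]
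Let $X\times Y$ be $(p,k)$-robust on the left, where $p>0$, $k\ge0$ and
$q:=4(k+1)p<1$. Then for some $Y'\subseteq Y$, the rectangle $X\times Y'$ is
$(q,\,k+\log(2n))$-robust on the right.
\end{lemma*}

The idea is to remove violations of robustness until there are none. If this used
up all of $Y$, then one small set would detach all of $Y$. But after deleting a
small set we can still apply Lemma~\ref{lem:point}, and it produces a point of
$Y$ that is not detached.

\begin{proof}
Start with $Y'=Y$. As long as $Y'$ is nonempty and some set $E$ $q$-detaches from
$X$ more than a $2n\cdot2^k\mu(E)$ fraction of $Y'$, choose such a set and remove
from $Y'$ the points it detaches. Every step removes at least one point, so the
process stops. If it stops with $Y'\ne\emptyset$, then $X\times Y'$ is
$(q,\,k+\log(2n))$-robust on the right by definition.

Suppose instead that $Y'$ becomes empty. Let $E_1,\dots,E_s$ be the chosen sets,
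and let $|Y|=N_0>N_1>\dots>N_s=0$ be the successive sizes of $Y'$. The union
$E=E_1\cup\dots\cup E_s$ $q$-detaches every point of $Y$ from $X$. Moreover,
\[
  2n\cdot2^k\mu(E)\ \le\ \sum_{j=1}^s\frac{N_{j-1}-N_j}{N_{j-1}}
  \ \le\ \sum_{a=1}^{|Y|}\frac1a\ \le\ n .
\]
The last step holds because $|Y|<2^n$ and each range $2^i\le a<2^{i+1}$
contributes at most $1$. So $2^k\mu(E)\le1/2$.

Let $A$ be the set of points of $X$ that $E$ does not $p$-detach from $Y$. Thus
$A\subseteq X\setminus E$, and every point of $A$ is a $p$-limit of
$Y\setminus E$. By \eqref{eq:robust} and (b), we have
$\mu(A)\ge\mu(X)/2\ge2^{-(k+1)}$. Lemma~\ref{lem:point}, applied with $k+1$ in
place of $k$ and $B=Y\setminus E$, gives a point $y\in Y\setminus E$ that is a
$q$-limit of $A$, and hence of $X\setminus E$. So $E$ does not $q$-detach $y$
from $X$, a contradiction.
\end{proof}

\end{document}
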